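\documentclass[11pt,a4paper]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\mcg}{\mathrm{MCG}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\SL}{\mathrm{SL}(2,\R)}
\newcommand{\Core}{\mathrm{N}}
\newcommand{\trCore}{\mathrm{N}^{tr}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sI}{\mathsf{I}}
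\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sT}{\mathsf{T}}

\begin{document}

\title{Affine diffeomorphism groups are undistorted:\\ a proof by counting slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 Tang proved that a finitely generated group of affine diffeomorphisms of a half-translation surface is undistorted in the mapping class group.
 We give a short and elementary proof of this theorem.
 In place of subsurface projections and distance formulas, we use the fact that the flat geodesic representative of a simple closed curve has a bounded number of slopes.
\end{abstract}

\section{Introduction}

Let $S$ be an oriented surface of finite type, and write $|f|$ for the word length of $f \in \mcg(S)$ with respect to a fixed finite generating set.
A finitely generated subgroup $\Gamma \leq \mcg(S)$ is \emph{undistorted} if its own word length is bounded above by a linear function of $|\cdot|$.
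Cyclic subgroups \cite{FLM} and convex cocompact subgroups \cite{FaMo} have this property, whereas Torelli groups in general do not \cite{BFP}.

This note is about subgroups that preserve a Teichm\"uller disc in the Teichm\"uller space $\T(S)$, or equivalently, that act by affine diffeomorphisms on a half-translation surface.
We give a new proof of the following result.

\begin{theorem}[Tang \cite{Tang}]\label{thm:main}
 If a finitely generated subgroup $\Gamma \leq \mcg(S)$ stabilises a Teichm\"uller disc, then $\Gamma$ is undistorted in $\mcg(S)$.
 This applies in particular to the affine diffeomorphism group of any Veech surface.
\end{theorem}

\begin{remark}
 We assume that $\chi(S) < 0$. Punctures are allowed, and $\Gamma$ may be virtually cyclic.
 For the closed torus, the theorem holds because $\mathrm{SL}(2,\Z)$ is virtually free.
\end{remark}

Tang's proof first bounds the projections of a $\Gamma$--orbit to all proper subsurfaces other than the annuli in which parabolic elements twist, a bound first stated by Durham, Hagen, and Sisto \cite{DHS}.
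It then applies the distance formulas of Masur--Minsky \cite{MM2} and Rafi \cite{Rafi-model}, together with a consequence of the hierarchy machinery.
Udall \cite{Udall} later showed that every parabolically geometrically finite subgroup of the mapping class group of a closed surface is undistorted.
His argument also uses the Masur--Minsky formula, and it applies to $\Gamma$ by way of a second theorem of \cite{Tang}, on the curve graph, which we do not reprove here.

Our proof uses no curve graphs, subsurface projections, or distance formulas.
It needs only the classical facts on flat surfaces and Fuchsian groups listed in Section \ref{sec:background}.

We keep Tang's geometric model for $\Gamma$.
Identify the Teichm\"uller disc with the hyperbolic plane $\Hy$.
Removing an invariant family $\B$ of disjoint horodiscs from the Nielsen core of $\Gamma$ leaves the \emph{truncated Nielsen core} $\trCore$, on which $\Gamma$ acts properly and cocompactly (see Section \ref{sec:core}).
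Fix a basepoint $x \in \trCore$.

\begin{theorem}\label{thm:path}
 There is a constant $\sA$ such that, for every $\gamma \in \Gamma$, the points $x$ and $\gamma x$ are joined by a path in $\trCore$ of length at most $\sA|\gamma|$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
 This is the \v Svarc--Milnor argument.
 Choose $\rho$ so that $\trCore$ lies in the $\rho$--neighbourhood of $\Gamma x$.
 Cut the path into pieces of length at most $1$, and choose an orbit point within $\rho$ of each cut point.
 This writes $\gamma$ as a product of at most $\sA|\gamma| + 1$ elements of the finite set $\{g \in \Gamma : \dist(x,gx) \leq 2\rho+1\}$.
\end{proof}

The path in Theorem \ref{thm:path} follows the geodesic segment $[x,\gamma x]$, except that it goes around each horodisc $B \in \B$ that the segment enters.
The \emph{winding} $w_\gamma(B)$ is the length of this detour along $\partial B$; it is zero if the segment misses $B$.
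The length of $[x,\gamma x]$ is at most linear in $|\gamma|$, since the disc is isometrically embedded in $\T(S)$.
So the difficulty lies in the long detours.

\begin{proposition}\label{prop:sum}
 There are constants $\sK, \sM \geq 1$ such that, for every $\gamma \in \Gamma$,
 \[ \sum_{B \in \B \,:\, w_\gamma(B) \geq 4\sK} w_\gamma(B) \;\leq\; 4\sK\sM\,(|\gamma|+1). \]
\end{proposition}

We prove this by counting.
A word of length $n$ for $\gamma$ gives a sequence of $n+1$ filling curve systems.
The geodesic representative of each system has at most $\sM$ slopes, which we regard as points of $\partial\Hy$.
We show that a horodisc with large winding $w$ accounts for at least $w/4\sK$ of these slopes, and that no slope is counted for two horodiscs.

The detours, and the comparison between winding about a cusp and twisting in a flat cylinder, come from \cite{Tang}; the latter builds on work of Rafi \cite{Rafi-hyp}.
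The principle that a generator changes twisting by a bounded amount underlies the treatment of Dehn twists in \cite{FLM} and of annuli in \cite{MM2}.
Gadre, Maher, and Tiozzo \cite{GMT} also estimate word length by cusp excursions.
The directions of the saddle connections along a curve have been used to study the curve graph by Przytycki--Sisto \cite{PS} and Tang--Webb \cite{TW}.
The step we believe to be new is the count in Section \ref{sec:count}, which adds up the contributions of different cusps without a distance formula.

\section{Background}\label{sec:background}

A \emph{curve} is an isotopy class of essential, non-peripheral simple closed curves on $S$, and $\iota$ denotes geometric intersection number.
We refer to \cite{Primer} for mapping class groups and Teichm\"uller space.

\subsection{Half-translation surfaces and geodesic representatives}

Let $q$ be a unit-area quadratic differential on $S$, with at worst simple poles at the punctures, and let $\Sigma$ be the set of its zeros and punctures.
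Away from $\Sigma$ it gives charts to $\R^2$ with transition maps $p \mapsto \pm p + c$.
A \emph{saddle connection} is a straight segment that meets $\Sigma$ exactly in its endpoints.
A straight segment has a holonomy vector $\pm(u,v)$, and we call $u/v \in \R \cup \{\infty\}$ its \emph{slope}.
Note that horizontal segments have slope $\infty$ in this convention.
A \emph{cylinder} is an embedded open Euclidean cylinder in $S \setminus \Sigma$.
Its core is essential and non-peripheral, by Gauss--Bonnet.

We use the following facts from \cite[Section 2.4]{DLR}.
The metric completion of the universal cover of $(S,q)$ is CAT(0).
Every curve $\alpha$ has a \emph{geodesic representative} $\alpha^*$, whose lifts to this space are geodesic lines.
It is a uniform limit of representatives of $\alpha$, though it may pass through punctures.
We can, and always do, take $\alpha^*$ to be a concatenation of saddle connections.
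Such a concatenation is geodesic when all angles between consecutive saddle connections are at least $\pi$, so affine diffeomorphisms send geodesic representatives to geodesic representatives.
Finally, $\iota(\alpha,\beta)$ is the number of $\pi_1(S)$--orbits of pairs of lifts of $\alpha^*$ and $\beta^*$ with linked endpoints.

The next lemma is standard.

\begin{lemma}\label{lem:flat}
 Let $\alpha$ and $\beta$ be curves, possibly equal.
 \begin{enumerate}
  \item There are at most $\iota(\alpha,\beta)$ points outside $\Sigma$ at which $\alpha^*$ and $\beta^*$ cross transversely.
  \item At most $3|\chi(S\setminus\Sigma)|$ distinct saddle connections occur in $\alpha^*$.
  \item If $\beta$ is the core of a cylinder $C$ and $\iota(\alpha,\beta) > 0$, then some saddle connection of $\alpha^*$ crosses $C$ from one side to the other.
 \end{enumerate}
\end{lemma}

\begin{proof}
 (1) A transverse crossing gives a pair of lifts that cross transversely.
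 Geodesics in a CAT(0) space have connected intersection, so these lifts meet nowhere else.
 They cannot share an endpoint, for then a common non-trivial deck transformation would preserve both and produce further crossings.
 After a small push off the completion points they still cross exactly once, so their endpoints link.
 Distinct crossing points give distinct orbits of linked pairs.

 (2) By (1) with $\alpha = \beta$, the saddle connections of $\alpha^*$ have disjoint interiors.
 By Gauss--Bonnet, they are essential and pairwise non-isotopic arcs on $S \setminus \Sigma$.
 Such a system of arcs has at most $3|\chi(S\setminus\Sigma)|$ members.

 (3) Every representative of $\alpha$ meets the central circle of $C$, and hence so does $\alpha^*$.
 As $C$ contains no point of $\Sigma$, a saddle connection meeting this circle is transverse to it and runs on to both sides of $C$.
\end{proof}

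\subsection{Teichm\"uller discs}

Let $\Hy$ be the upper half-plane, with its metric $\dist$ of curvature $-1$.
For $z \in \Hy$, let $q_z$ be obtained by composing the charts of $q$ with $(u,v) \mapsto (u - \bar z v)/\sqrt{\im z}$.
A segment with holonomy $e = (u,v)$ on $q$ has $q_z$--length
\begin{equation}\label{eqn:length}
 \|e\|_z = \frac{|u - zv|}{\sqrt{\im z}}, \qquad \textrm{and} \qquad \|Ae\|_{Az} = \|e\|_z \quad \textrm{for all } A \in \SL.
\end{equation}
Here $A$ acts on $\Hy$ as a M\"obius map.
Its action on slopes is its action on $\partial \Hy = \R \cup \{\infty\}$, so we regard slopes as points of $\partial\Hy$.

The conformal structures underlying the $q_z$ form the \emph{Teichm\"uller disc} of $q$, which we identify with $\Hy$.
By Teichm\"uller's Theorem, the Teichm\"uller metric $\dist_\T$ restricts to $\frac12\dist$ on this disc.
We also need the following \cite{Veech, EG, MT}.
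\begin{itemize}
 \item The stabiliser of the disc in $\mcg(S)$ is the group $\Aff(q)$ of orientation-preserving affine diffeomorphisms of $(S,q)$.
 An element $g$ acts on $\Hy$ by its derivative $Dg \in \mathrm{PSL}(2,\R)$.
 The homomorphism $D$ has finite kernel and discrete image.
 \item If $Dg$ is parabolic, then $(S,q)$ contains a cylinder whose core has slope equal to the fixed point of $Dg$.
\end{itemize}
From now on, $\Gamma$ is a finitely generated subgroup of $\Aff(q)$.

\subsection{Nielsen cores}\label{sec:core}

Finitely generated Fuchsian groups are geometrically finite \cite[Chapter 10]{Beardon}.
Thus there are a non-empty closed convex $\Gamma$--invariant set $\Core \subseteq \Hy$ and a (possibly empty) $\Gamma$--invariant family $\B$ of pairwise disjoint open horodiscs in $\Core$ such that
\begin{itemize}
 \item $\B$ consists of finitely many $\Gamma$--orbits,
 \item each $B \in \B$ is centred at the fixed point of a parabolic element of $D\Gamma$, and
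 \item $\Gamma$ acts cocompactly on $\trCore := \Core \setminus \bigcup_{B\in\B} B$.
\end{itemize}
If $D\Gamma$ is non-elementary, then $\Core$ is the convex hull of the limit set.
Otherwise we take $\Core$ to be an invariant point, geodesic, or closed horodisc; in the last case the only member of $\B$ is its interior.
Each horocycle $\partial B$ lies in $\trCore$, and a compact set meets only finitely many members of $\B$.

\section{Slopes and horodiscs}\label{sec:slopes}

\subsection{Cylinder heights}

Given $B \in \B$, choose $A \in \SL$ taking $B$ to $\{\im z > 1\}$.
To work in \emph{$B$--coordinates} means to apply $A$ to the charts of $q$ and to $\Hy \cup \partial\Hy$.
By \eqref{eqn:length}, the formula for lengths is unchanged.
The matrix $A$ is unique up to sign and a horizontal shear.
Such a shear translates points and slopes by the same real number, and it preserves the height and circumference of every horizontal cylinder.

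\begin{lemma}\label{lem:height}
 There is a constant $h > 0$ with the following property.
 For every $B \in \B$, there is a cylinder $C_B$ which, in $B$--coordinates, is horizontal, has height at least $h$, and has circumference at most $1/h$.
\end{lemma}

\begin{proof}
 In $B$--coordinates the slope $\infty$ is a parabolic fixed point, so a horizontal cylinder exists.
 If $A$ gives $B$--coordinates and $g \in \Gamma$, then $A(Dg)^{-1}$ gives $gB$--coordinates, and $g$ has derivative $\pm\mathrm{Id}$ from the former to the latter.
 Hence $g$ takes a cylinder for $B$ to a congruent cylinder for $gB$.
 Since $\B$ has finitely many orbits, the heights can be bounded below uniformly.
 The bound on circumference follows because $q$ has unit area.
\end{proof}

\subsection{Cusp winding}\label{sec:winding}

Let $X$ be our finite generating set of $\mcg(S)$, taken to be symmetric.
Fix a finite set $\mu$ of curves that \emph{fills} $S$, meaning that every curve has positive intersection number with some member of $\mu$.
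Fix a geodesic representative $\alpha^*$ for each $\alpha \in \mu$, and let $\sL$ be the greatest $q_x$--length of a saddle connection occurring in these.
Set
\[ \sI := \max_{\alpha,\beta\in\mu,\ s \in X} \iota(\alpha, s\beta), \qquad
   \sK := \max\Big\{1,\ \frac{\sI+1}{h^2},\ \frac{\sL}{h}\Big\}, \qquad
   \sM := 3\,|\chi(S\setminus\Sigma)| \cdot \#\mu. \]

Now let $\gamma \in \Gamma$ be non-trivial, and write $\gamma = s_1 \cdots s_n$ with $s_j \in X$ and $n = |\gamma|$.
For $0 \leq j \leq n$, let $\mu_j := s_1\cdots s_j\,\mu$.
Choose geodesic representatives on $(S,q)$ for the curves of each $\mu_j$, using the $\alpha^*$ when $j=0$ and the $\gamma(\alpha^*)$ when $j = n$.
Let $\Theta_j \subset \partial\Hy$ be the set of slopes of the saddle connections that occur for $\mu_j$.
Lemma \ref{lem:flat}(2) gives
\begin{equation}\label{eqn:slopes}
 \#\Theta_j \leq \sM \qquad \textrm{for } 0 \leq j \leq n.
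\end{equation}
The sets $\Theta_j$ are chosen once, independently of any horodisc.
The next lemma says that, as seen from each horodisc, they contain a sequence that walks from $x$ to $\gamma x$ in bounded steps.

\begin{lemma}\label{lem:walk}
 Let $B \in \B$, and work in $B$--coordinates.
 There are real numbers $t_j \in \Theta_j$, for $0 \leq j \leq n$, such that
 \[ |t_0 - \re x| \leq \sK, \qquad |t_n - \re \gamma x| \leq \sK, \qquad \textrm{and} \qquad |t_j - t_{j-1}| \leq \sK \quad \textrm{for } 1 \leq j \leq n. \]
\end{lemma}

\begin{proof}
 Each $\mu_j$ fills $S$.
 By Lemma \ref{lem:flat}(3), one of its saddle connections $\sigma_j$ crosses $C_B$ from bottom to top.
 Let $t_j \in \R$ be the slope of $\sigma_j$.

 Identify $C_B$ with $(\R/\ell\Z) \times (0,H)$, where $H \geq h$ and $\ell \leq 1/h$.
 Suppose $t_j \neq t_{j-1}$, and pick one crossing segment from each of $\sigma_{j-1}$ and $\sigma_j$.
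 From bottom to top, the horizontal gap between these segments changes by $H|t_j - t_{j-1}|$, and they cross whenever the gap is a multiple of $\ell$.
 So they cross in at least $h^2|t_j - t_{j-1}| - 1$ points.
 A curve of $\mu_{j-1}$ and a curve of $\mu_j$ have intersection number at most $\sI$.
 Lemma \ref{lem:flat}(1) now gives $|t_j - t_{j-1}| \leq (\sI+1)/h^2 \leq \sK$.

 The holonomy of $\sigma_0$ is $(t_0v, v)$ with $|v| \geq h$.
 Also $\im x \leq 1$, because $x \notin B$.
 Hence, by \eqref{eqn:length},
 \[ \sL \;\geq\; \|(t_0v,v)\|_x \;=\; \frac{|v|\,|t_0 - x|}{\sqrt{\im x}} \;\geq\; h\,|t_0 - \re x|. \]
 Finally, $\sigma_n$ is the image under $\gamma$ of a saddle connection chosen for $\mu_0$, so its $q_{\gamma x}$--length is at most $\sL$ by \eqref{eqn:length}.
 Since $\gamma x \notin B$, the same computation gives $\sL \geq h\,|t_n - \re \gamma x|$.
\end{proof}

\section{Linear bounds}

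We keep the notation of Section \ref{sec:winding}.
Both remaining statements are trivial if $\gamma x = x$, so assume otherwise, and let $\G$ be the complete geodesic through $x$ and $\gamma x$.

Suppose that $[x,\gamma x]$ enters $B \in \B$, and write $w = w_\gamma(B)$.
Neither endpoint of the segment lies in $B$.
After a translation, we may therefore choose $B$--coordinates in which $\G$ is a semicircle $|z| = R$ meeting $\partial B$ at $\pm \frac w2 + i$, where
\begin{equation}\label{eqn:radius}
 \tfrac w2 \;<\; R \;=\; \sqrt{1 + \tfrac{w^2}{4}} \;\leq\; 1 + \tfrac w2.
\end{equation}
One of $x$ and $\gamma x$ then has real part at most $-\frac w2$, and the other has real part at least $\frac w2$.

\subsection{Proof of Proposition \ref{prop:sum}}\label{sec:count}

Consider the set of pairs
\[ P := \{ (j,\theta) : 0 \leq j \leq n,\ \theta \in \Theta_j \}. \]
By \eqref{eqn:slopes}, it has at most $\sM(n+1)$ elements.
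Say that $(j,\theta)$ \emph{belongs} to $B \in \B$ if the foot of the perpendicular from $\theta$ to $\G$ lies in $B$.
(If $\theta$ is an endpoint of $\G$, the pair belongs to no horodisc.)
This notion does not depend on coordinates.
Since the horodiscs are disjoint, each pair belongs to at most one of them.
The proposition therefore follows by summing the next estimate over $B$.

\begin{lemma}
 If $w = w_\gamma(B) \geq 4\sK$, then at least $w/4\sK$ elements of $P$ belong to $B$.
\end{lemma}

\begin{proof}
 Use the coordinates above, and take $t_0, \ldots, t_n$ from Lemma \ref{lem:walk}.
 Since $\sK \leq \frac w4$, one of $t_0$ and $t_n$ is at most $-\frac w4$, and the other is at least $\frac w4$.
 The sequence has steps of size at most $\sK$, so it visits every half-open subinterval of $[-\frac w4, \frac w4]$ of length $\sK$.
 Thus $|t_j| \leq \frac w4$ for at least $\lfloor w/2\sK \rfloor \geq w/4\sK$ indices $j$.

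 We claim that $(j,t_j)$ belongs to $B$ for each such $j$.
 Write $t = t_j$.
 By \eqref{eqn:radius}, we have $|t| < R/2$ and $R > 2$.
 The perpendicular from $t$ to $\G$ is the geodesic with endpoints $t$ and $R^2/t$, and it meets $\G$ at a point with imaginary part
 \[ R\,\frac{R^2 - t^2}{R^2 + t^2} \;\geq\; \frac{3R}{5} \;>\; 1. \]
 This point lies in $B$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:path}}

Let $\sT := 2\max_{s \in X} \dist_\T(x, sx)$.
As $\mcg(S)$ acts on $\T(S)$ by isometries, the triangle inequality gives
\[ \dist(x,\gamma x) \;=\; 2\,\dist_\T(x,\gamma x) \;\leq\; \sT n. \]
The segment $[x,\gamma x]$ lies in $\Core$ by convexity.
For each $B \in \B$ that it enters, replace the chord $\G \cap B$ by the arc of $\partial B$ with the same endpoints.
The result is a path in $\trCore$ from $x$ to $\gamma x$.

Suppose $w_\gamma(B) < 4\sK$.
By \eqref{eqn:radius}, the chord has imaginary part at most $2\sK+1$ throughout, and its horizontal extent is $w_\gamma(B)$.
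So the detour is at most $2\sK+1$ times as long as the chord.
The remaining detours have total length at most $4\sK\sM(n+1)$, by Proposition \ref{prop:sum}.
Since $n \geq 1$, the whole path has length at most
\[ (2\sK+1)\,\dist(x,\gamma x) + 4\sK\sM(n+1) \;\leq\; \big((2\sK+1)\sT + 8\sK\sM\big)\,|\gamma|. \]
None of the constants depends on $\gamma$. \qed

\begin{thebibliography}{GMT17}

\bibitem[Bea83]{Beardon}
A.~F. Beardon, \emph{The geometry of discrete groups}, Graduate Texts in Mathematics 91, Springer, 1983.

\bibitem[BFP11]{BFP}
N.~Broaddus, B.~Farb, and A.~Putman, \emph{Irreducible Sp-representations and subgroup distortion in the mapping class group}, Comment. Math. Helv. \textbf{86} (2011), 537--556.

\bibitem[DHS17]{DHS}
M.~G. Durham, M.~F. Hagen, and A.~Sisto, \emph{Boundaries and automorphisms of hierarchically hyperbolic spaces}, Geom. Topol. \textbf{21} (2017), 3659--3758.

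\bibitem[DLR10]{DLR}
M.~Duchin, C.~J. Leininger, and K.~Rafi, \emph{Length spectra and degeneration of flat metrics}, Invent. Math. \textbf{182} (2010), 231--277. Section numbers refer to arXiv:0907.2082.

\bibitem[EG97]{EG}
C.~J. Earle and F.~P. Gardiner, \emph{Teichm\"uller disks and Veech's $\mathcal F$-structures}, in Extremal Riemann surfaces, Contemp. Math. 201, Amer. Math. Soc., 1997, 165--189.

\bibitem[FLM01]{FLM}
B.~Farb, A.~Lubotzky, and Y.~Minsky, \emph{Rank-1 phenomena for mapping class groups}, Duke Math. J. \textbf{106} (2001), 581--597.

\bibitem[FM02]{FaMo}
B.~Farb and L.~Mosher, \emph{Convex cocompact subgroups of mapping class groups}, Geom. Topol. \textbf{6} (2002), 91--152.

\bibitem[FM12]{Primer}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[GMT17]{GMT}
V.~Gadre, J.~Maher, and G.~Tiozzo, \emph{Word length statistics for Teichm\"uller geodesics and singularity of harmonic measure}, Comment. Math. Helv. \textbf{92} (2017), 1--36.

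\bibitem[MM00]{MM2}
H.~A. Masur and Y.~N. Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. \textbf{10} (2000), 902--974.

\bibitem[MT02]{MT}
H.~Masur and S.~Tabachnikov, \emph{Rational billiards and flat structures}, in Handbook of dynamical systems, Vol.~1A, North-Holland, 2002, 1015--1089.

\bibitem[PS15]{PS}
P.~Przytycki and A.~Sisto, \emph{A note on acylindrical hyperbolicity of mapping class groups}, arXiv:1502.02176.

\bibitem[Raf07]{Rafi-model}
K.~Rafi, \emph{A combinatorial model for the Teichm\"uller metric}, Geom. Funct. Anal. \textbf{17} (2007), 936--959.

\bibitem[Raf14]{Rafi-hyp}
K.~Rafi, \emph{Hyperbolicity in Teichm\"uller space}, Geom. Topol. \textbf{18} (2014), 3025--3053.

\bibitem[Tan21]{Tang}
R.~Tang, \emph{Affine diffeomorphism groups are undistorted}, J. London Math. Soc. \textbf{104} (2021), 747--769; arXiv:1912.06537.

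\bibitem[TW15]{TW}
R.~Tang and R.~C.~H. Webb, \emph{Shadows of Teichm\"uller discs in the curve graph}, arXiv:1510.04259.

\bibitem[Uda23]{Udall}
B.~Udall, \emph{Combinations of parabolically geometrically finite groups and their geometry}, arXiv:2307.06468.

\bibitem[Vee89]{Veech}
W.~A. Veech, \emph{Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards}, Invent. Math. \textbf{97} (1989), 553--583.

\end{thebibliography}

\end{document}
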